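\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathtools}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Linf}{\mathcal{L}^{\infty}}
\renewcommand{\bar}[1]{\overline{#1}}

\title{Donsker classes for P\'olya urns\\ with infinitely many colors}
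\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider P\'olya urns with an arbitrary Borel space of colors and random, possibly unbalanced, replacements, and ask for which classes of test functions the central limit theorem holds uniformly. The answer involves the growth rate $\lambda$ of the mean semigroup, and bounds $\theta\leq \theta^*$ for the growth rates of its subdominant part on bounded and on integrable functions, respectively. When $\theta+\theta^*<\lambda$, we establish a dimension-free inequality which compares the urn with an i.i.d.\ sample from its limit law $\pi$. It follows that the uniform central limit theorem holds on every bounded $\pi$-Donsker class and, under a non-degeneracy assumption, on no other bounded class. No entropy condition is needed. The threshold is sharp, even though $2\theta<\lambda$ is enough for finitely many test functions. For urns with innovations, where the question was raised by Bertoin, we find that the Donsker property is the right condition below the critical strength of reinforcement, is not sufficient at criticality, and is more than enough above it.
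\end{abstract}

\noindent \emph{\textbf{Keywords:} P\'olya urn, innovation, empirical process, Donsker class, branching process, symmetrization.}

\medskip

\noindent \emph{\textbf{AMS subject classifications:}} 60F17, 60B12, 60J80, 62G30.

\section{Introduction}

A P\'olya urn keeps recycling its own past: one ball is picked uniformly at random and is exchanged for a random batch of balls, whose law depends on the color that has just been seen. For finitely many colors, the long time behavior has been understood since the work of Athreya and Karlin \cite{AK}; see also \cite{Janson}. In particular, the fluctuations after $n$ steps are Gaussian and of order $\sqrt n$ when the urn is \emph{small}, meaning that all the eigenvalues of the mean replacement matrix except the dominant one, $\lambda$, have real part less than $\lambda/2$. When the space of colors is infinite, the composition of the urn is an empirical measure, and one would like an analog of Donsker's theorem, which controls a whole class of test functions at once. Indeed, limit theorems for single test functions give no upper bound on the Kolmogorov--Smirnov, total variation or transport distance to the limit.

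Such an analog was obtained by Bertoin \cite{BeKest} for distribution functions in the model of Simon \cite{Simon}. There, the sampled ball is returned with one extra ball, which is a copy with some fixed probability, and otherwise has a new color, uniform on $[0,1]$. Bertoin \cite{Bertoin} later introduced a much larger family of urns with innovations. He proved the convergence of finite dimensional distributions for their fluctuations, and asked for a uniform central limit theorem on suitable classes of functions \cite[Remark 3(i)]{Bertoin}. Our purpose is to treat this problem for general replacement rules. In short, we shall see that under a sharp spectral condition, the good classes for the urn are those which are good for i.i.d.\ samples.

Let $S$ be a Borel space of colors and $\Linf$ the space of bounded measurable functions on $S$. We write $\nu(f)$ for the integral of $f$ against a finite measure $\nu$, and $\bar\nu=\nu/\nu(\one)$. A signed kernel $\cT$ acts on functions by $f\mapsto \cT f$ and on measures by $\nu\mapsto \nu\cT$. Its total variation kernel is $|\cT|$, and $g\otimes\nu$ stands for the kernel $g(s)\nu(\dd x)$.

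The composition of the urn after $n$ steps is a finite counting measure $U_n$, and $U_0\neq 0$ is arbitrary but fixed. At each step, a uniformly chosen ball is removed; if its color is $s$, it is replaced by the atoms of a point process $\zeta$ with law $P_s$, sampled independently of the past. Of course $\zeta$ may contain the ball that has been removed. The kernel $s\mapsto P_s$ is measurable, and we always suppose that
\begin{equation}\label{E:1}
P_s(\zeta(\one)\geq 1)=1\ \text{ for all }s\in S, \qquad\text{and}\qquad \sup_{s\in S}E_s(\zeta(\one))<\infty.
\end{equation}
The number $\zeta(\one)$ may be random and its mean may depend on $s$. We also require that for some $p\in(1,2]$ and $K<\infty$,
\begin{equation}\label{E:2}
E_s\left(\zeta(\one)^p\,\zeta(f)\right)\leq K\left(f(s)+E_s(\zeta(f))\right)\qquad\text{for all }s\in S\text{ and }f\geq 0.
\end{equation}
This is a moment condition of order $1+p>2$, which further prevents rare colors from arriving mostly in very large batches. It holds whenever $\zeta(\one)$ is bounded.

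The mean replacement operator and the mean semigroup are given by
$$\cR f(s)\coloneqq E_s(\zeta(f))-f(s)\qquad\text{and}\qquad \cQ_t\coloneqq \e^{t\cR}.$$
We suppose that there are $\lambda>0$, a probability measure $\pi$, and a measurable function $h$ bounded away from $0$ and $\infty$, with
\begin{equation}\label{E:3}
\cR h=\lambda h,\qquad \pi\cR=\lambda\pi,\qquad \pi(h)=1.
\end{equation}
We measure the size of the subdominant part $\cD_t\coloneqq \cQ_t-\e^{\lambda t}h\otimes\pi$ in two ways. First, we assume that for some $\theta\in[0,\lambda)$,
\begin{equation}\label{E:4}
|\cD_t|\one\leq K\e^{\theta t}\qquad\text{for all }t\geq 0.
\end{equation}
Assumptions \eqref{E:1}--\eqref{E:4} are in force throughout. They entail $\bar U_n(f)\to\pi(f)$ a.s.\ for every $f\in \Linf$. We call the urn \emph{small} if one can take $\theta<\lambda/2$. Second, we let $\theta^*\in[\theta,\lambda]$ be such that
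\begin{equation}\label{E:5}
\pi|\cD_t|\leq K\e^{\theta^* t}\pi\qquad\text{for all }t\geq 0;
\end{equation}
the choice $\theta^*=\lambda$ is always possible. Thus $\theta$ controls the row sums of $\cD_t$ and $\theta^*$ its column sums. Our main condition is
\begin{equation}\label{E:6}
\theta+\theta^*<\lambda.
\end{equation}
It implies that the urn is small. For reversible urns and for urns with innovations, it is equivalent to smallness; see Lemma \ref{L:examples} and Section \ref{S:innov}.

By a \emph{class}, we mean a countable and uniformly bounded family $\cF\subset\Linf$; countability only serves to avoid questions of measurability. We set $\|\nu\|_{\cF}=\sup_{f\in\cF}|\nu(f)|$. Our benchmark is an i.i.d.\ sequence $V_1,V_2,\ldots$ with law $\pi$, and its mean discrepancy
$$\Delta_m(\cF)\coloneqq \E\Big\|\sum_{i=1}^m(\delta_{V_i}-\pi)\Big\|_{\cF}.$$
Given $\gamma\in(0,1)$, we call a function $w:(0,\infty)\to(0,\infty)$ a \emph{$\gamma$-gauge} if $w(x)/x^{\gamma}$ is non-decreasing and $w(x)/x$ is non-increasing. Our first result transfers bounds on $\Delta_m(\cF)$ to the urn, with constants that do not depend on the class.

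\begin{theorem}\label{T1}
Assume \eqref{E:6}. There exist $\gamma\in(0,1/2)$ and, for every $\varepsilon>0$, a finite constant $z$, such that the following holds. If $\cF$ is a class of functions bounded by $1$, and $w$ is a $\gamma$-gauge with $w(1)\geq 1$ and $\Delta_m(\cF)\leq w(m)$ for all $m\geq1$, then
$$\P\left(\|U_n-U_n(\one)\pi\|_{\cF}>z\,w(n)\right)\leq\varepsilon\qquad\text{for all }n\geq 1.$$
\end{theorem}

To describe the fluctuations, we introduce
$$\sigma^2(f)\coloneqq\int_S E_s\left((\zeta(f)-f(s))^2\right)\pi(\dd s).$$
When the urn is small, we write $G=(G(f):f\in\Linf)$ for the centered Gaussian process which is linear in $f$ and has variance
\begin{equation}\label{E:7}
\E\left(G(f)^2\right)=\lambda\int_0^{\infty}\e^{-\lambda t}\sigma^2\left(\cQ_t(f-\pi(f))\right)\dd t.
\end{equation}
Convergence in law in $\ell^{\infty}(\cF)$ is understood as in \cite{Dudley,VW}, and always includes the tightness of the limit. Recall that $\cF$ is called \emph{$\pi$-Donsker} if $m^{-1/2}\sum_{i\leq m}(\delta_{V_i}-\pi)$ converges in this sense. Last, we say that the urn \emph{produces fresh balls} if for some $c>0$, every $P_s$ can be written (measurably in $s$) as a mixture which gives weight $c$ to the law of $\zeta'+\delta_V$, where $V$ has law $\pi$ and is independent of the point process $\zeta'$.

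\begin{theorem}\label{T2}
Assume \eqref{E:6} and let $\cF$ be a class.
\begin{enumerate}
\item[(i)] If $\cF$ is $\pi$-Donsker, then $\lambda\sqrt n\,(\bar U_n-\pi)$ converges in law in $\ell^{\infty}(\cF)$ to $G$.
\item[(ii)] Conversely, if the urn produces fresh balls and $\sqrt n\,(\bar U_n-\pi)$ converges in law in $\ell^{\infty}(\cF)$, then $\cF$ is $\pi$-Donsker.
\end{enumerate}
\end{theorem}

Finite dimensional distributions converge for every small urn (Lemma \ref{L:fdd}), so one might suspect $\theta^*$ to be an artifact of the proof. This is not the case.

\begin{theorem}\label{T3}
Let $0<\vartheta<1/2$ and $1-\vartheta<\vartheta^*\leq 1$. There is a small urn with $\zeta(\one)\leq 3$, which satisfies \eqref{E:4} and \eqref{E:5} with $\theta=\vartheta\lambda$ and $\theta^*=\vartheta^*\lambda$, and there is a $\pi$-Donsker class $\cF$ of indicator functions, such that $\sqrt n\,\|\bar U_n-\pi\|_{\cF}$ is not bounded in probability.
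\end{theorem}

We now return to the \emph{urns with innovations} of \cite{Bertoin}. These have $\zeta=(1+C)\delta_s+\xi$, where $C\geq-1$ counts copies and the point process $\xi$ describes innovations, with
$$E_s(C)=\lambda_2\qquad\text{and}\qquad E_s(\xi(f))=a(s)\mu(f).$$
Here $\lambda_2$ is a constant, $\mu\neq0$ is a finite measure, $a$ is bounded away from $0$ and $\infty$, and $\lambda=\lambda_2+\mu(a)>0$. Then $\pi=\bar\mu$, and the strength of the reinforcement is measured by $\rho\coloneqq\lambda_2/\lambda$. We use the moment condition in the form
\begin{equation}\label{E:8}
E_s\left(\zeta(\one)^{1+p}\right)\leq K\quad\text{and}\quad E_s\left(\zeta(\one)^p\,\xi(f)\right)\leq K\mu(f)\qquad\text{for all }s\in S,\ f\geq0,
\end{equation}
which implies \eqref{E:2}. We speak of \emph{independent innovations} if, given $C$ and $\xi(\one)$, the atoms of $\xi$ are i.i.d.\ with law $\pi$. In that case \eqref{E:8} reduces to its first half, which is the moment condition of \cite{Bertoin}.

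\begin{theorem}\label{T4}
Consider an urn with innovations satisfying \eqref{E:8}, and a class $\cF$.
\begin{enumerate}
\item[(i)] Let $\rho<1/2$. If $\cF$ is $\pi$-Donsker, then $\lambda\sqrt{(1-2\rho)n}\,(\bar U_n-\pi)$ converges in law in $\ell^{\infty}(\cF)$ to the Gaussian process with variance\footnote{For $\pi(f)=0$, this is the limit of the quantity $Q(X_t,f)$ in the proof given in \cite{Bertoin}. It reduces to formula (10) there when $P_s$ does not depend on $s$.} $\sigma^2(f-\pi(f))$. For independent innovations, the converse also holds.
\item[(ii)] For Simon's model with $\rho=1/2$, the sequence $\sqrt{n/\log n}\,(\bar U_n-\pi)$ converges in law in $\ell^{\infty}(\cF)$ if and only if
$$\frac{1}{\sqrt{\log n}}\sum_{j=1}^n\frac{\delta_{V_j}-\pi}{\sqrt j}$$
does. There are $\pi$-Donsker classes for which this fails.
\item[(iii)] Let $\rho>1/2$. If $\Delta_m(\cF)=O(m^{\gamma})$ for some $\gamma<\rho$, and in particular if $\cF$ is $\pi$-Donsker, then $n^{1-\rho}(\bar U_n-\pi)$ converges almost surely in $\ell^{\infty}(\cF)$.
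\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] Theorem \ref{T2} covers Vapnik--Chervonenkis classes, and thus multivariate distribution functions. When $S$ is countable, it gives a central limit theorem in total variation norm under the Borisov--Durst--Dudley condition $\sum_s\sqrt{\pi(\{s\})}<\infty$; see \cite{Dudley}. Theorem \ref{T1} also applies beyond Donsker classes. For instance, if $S=[0,1]^d$ with $d\geq3$, it shows that the Wasserstein distance $W_1(\bar U_n,\pi)$ is $O(n^{-1/d})$ in probability, because this is so in the mean for i.i.d.\ samples \cite{FG}.

\item[(ii)] One cannot replace \eqref{E:2} by a plain bound on moments. Take $\zeta=\delta_s+\lceil\log V\rceil\delta_V$, where $\P(V=j)$ is proportional to $j^{-2}(\log j)^{-4}$ for $j\geq2$. Then $\zeta(\one)$ has all its moments and $\sum_j\sqrt{\pi(\{j\})}<\infty$, so finite sets form a $\pi$-Donsker class. However, the standard deviation of $G(\one_{\{j\}})$ is of order $1/(j\log j)$, so $G$ is unbounded on this class. Some non-degeneracy is also needed in Theorem \ref{T2}(ii): if $\zeta=\delta_s+\delta_V+\delta_{-V}$, then $U_n(f)=U_0(f)$ for every odd function $f$.

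\item[(iii)] Urns which fail to be small because of finitely many eigenvalues are discussed in Remark \ref{R:proj}. We do not treat unbounded classes, and at $\rho=1/2$ we have a criterion only for Simon's model.
\end{enumerate}
\end{remark}

Let us place these results in the literature. General urns with infinitely many colors were introduced in \cite{BT,MM}, and strong laws can be found in \cite{BJT,MV}. Janson, Mailler and Villemonais \cite{JMV} determined the fluctuations of balanced urns. Central limit theorems for branching Markov processes with general types are due, among others, to Ren, Song and Zhang \cite{RSZ}, Cloez and Zalduendo \cite{CZ}, and Dean and Horton \cite{DH}. These works deal with finitely many test functions at a time. Our Lemma \ref{L:fdd} is a result of the same kind, and is included for completeness. The only uniform theorems that we know for urns concern distribution functions in Simon's model \cite{BeKest,Berten}, and P\'olya's original replacement rule, which belongs to the theory of the bootstrap with exchangeable weights \cite{PW}. In both cases the empirical measure is an i.i.d.\ sample with independent weights, a structure which is lost as soon as the colors influence the replacements. In spirit, Theorem \ref{T2} is closest to the theorem of Gin\'e and Zinn \cite{GZ90} that the bootstrap works exactly on Donsker classes.

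Our route starts with the embedding of \cite{AK} into a branching process. Since nothing is known about the entropy of a general Donsker class, we do not use chaining. Rather, symmetrization reduces the problem to bounding sums with random signs over the content of the urn. To bound these, we split the descendants of each ball after a long time $T$ into two groups, in the manner of a Doeblin decomposition. The first group has an intensity dominated by a multiple of $\pi$, and is compared directly with a Poisson sample. The second has size about $\e^{\theta T}$ and averaged intensity at most $\e^{\theta^*T}\pi$; we merge it into a single random mark attached to the ancestor, and iterate. Each iteration multiplies the effective sample size by about $\e^{(\theta+\theta^*)T}$ and divides the number of balls by $\e^{\lambda T}$, which explains \eqref{E:6}. Two classical devices are used along the way. One is Le Cam's poissonization inequality \cite[Lemma 3.6.6]{VW}, and the other is the decomposition into layers behind the multiplier inequality of Pisier and Fernique; see \cite{GZ84} and \cite[Section 2.9]{VW}. The counterexample in Theorem \ref{T4}(ii) is related to the optimality of the $L_{2,1}$ condition for multipliers \cite{LT86}.

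Section 2 collects moment bounds and deals with a single test function. Section 3 contains two inequalities for independent sums, which are applied to the branching process in Section 4. Theorems \ref{T1} and \ref{T2} are deduced in Section 5. Theorems \ref{T3} and \ref{T4} are proved in Sections 6 and 7.

\section{Preliminaries}

From now on, $K$ denotes finite constants that may change from one line to the next. Unless otherwise stated, they depend only on the replacement kernel, on the exponents that have been fixed, and on $U_0(\one)$. A function $f$ is called centered if $\pi(f)=0$.

\subsection{The replacement kernel}

The kernel $\cK\coloneqq 2I+\cR$ is positive and bounded, and the right-hand side of \eqref{E:2} equals $K\cK f(s)$. It commutes with $\cQ_t$ and satisfies $|\cR|\leq\cK$ and $\pi\cK=(\lambda+2)\pi$. Note also that $\cQ_t$ is a positive kernel with $\cQ_t\one\leq K\e^{\lambda t}$, that $\cQ_tf=\cD_tf$ for centered $f$, and that
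\begin{equation}\label{E:9}
\cQ_t\leq K\e^{\lambda t}\,\one\otimes\pi+|\cD_t|.
\end{equation}
We first record two general situations where \eqref{E:6} amounts to smallness.

\begin{lemma}\label{L:examples}
Suppose that the urn is small, and that one of the following holds:
\begin{enumerate}
\item[(i)] the measure $h(s)^{-1}\pi(\dd s)\cR(s,\dd x)$ is symmetric;
\item[(ii)] $\cR(s,\dd x)=c(s)\delta_s(\dd x)+k(s,x)\pi(\dd x)$, where $c$ and $k$ are bounded and $\sup c<\lambda/2$.
\end{enumerate}
Then one can choose $\theta^*<\lambda/2$, so that \eqref{E:6} is fulfilled.
\end{lemma}

\begin{proof}
(i) Set $m=h^{-1}\pi$. The measure $m(\dd s)\cD_t(s,\dd x)$ is symmetric, and so is its total variation. Hence $m|\cD_t|=(|\cD_t|\one)\,m$, and \eqref{E:5} holds with $\theta^*=\theta$.

(ii) Write $\cR=c+\cR'$, identifying $c$ with a multiplication operator. Since $\cD_t=(I-h\otimes\pi)\cQ_t$, Duhamel's formula gives
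$$\cD_t=(I-h\otimes\pi)\e^{tc}+\int_0^t\cD_{t-u}\cR'\e^{uc}\,\dd u.$$
As $|\cD_{t-u}\cR'|\leq K\e^{\theta(t-u)}\one\otimes\pi$, we obtain \eqref{E:5} for any $\theta^*>\max(\theta,\sup c)$.
\end{proof}

\subsection{Poissonization}

Let every ball be replaced at rate $1$, independently of the others. By \eqref{E:1}, this defines a non-explosive branching process $(X_t)_{t\geq0}$ with $X_0=U_0$ and mean semigroup $(\cQ_t)$. We may assume that $U_n=X_{\tau_n}$, where $\tau_n$ is the time of the $n$-th replacement. We set $N_t=X_t(\one)$, and write $\P_s$ and $\E_s$ when the process starts from one ball with color $s$.

\begin{lemma}\label{L:mom}
There is a constant $\kappa_0$ such that, with $\cA_t\coloneqq\e^{\kappa_0t\cK}$, we have for all nonnegative $f,g\in\Linf$
\begin{align}
\E_s\left(N_t^pX_t(f)\right)&\leq\cA_tf(s),\label{E:10}\\
\E_s\left(X_t(g)X_t(f)\right)&\leq K(1+t)\sup_{r\leq t}\|\cQ_rg\|_{\infty}\ \cK\cQ_tf(s).\label{E:11}
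\end{align}
These bounds only require \eqref{E:1} and \eqref{E:2}.
\end{lemma}

\begin{proof}
Consider the functional $\Phi_f(m)=m(\one)^pm(f)$. When a ball of $m$ is replaced by $\zeta$, the total mass goes from $N=m(\one)$ to $N+\zeta(\one)-1\leq N\zeta(\one)$. The increment of $\Phi_f$ is therefore at most
$$pN^{p-1}\zeta(\one)^pm(f)+N^p\zeta(\one)^p\zeta(f).$$
Summing over the $N$ balls and using \eqref{E:2}, we see that the generator of $X$ applied to $\Phi_f$ is bounded above by $\kappa_0\Phi_{\cK f}$ for some $\kappa_0$. Since $N_t$ is non-decreasing, Dynkin's formula at the first time when $N_t>n$ shows that $u_t(f)\coloneqq\E_s(\Phi_f(X_t);N_t\leq n)$ satisfies
$$u_t(f)\leq f(s)+\kappa_0\int_0^tu_r(\cK f)\,\dd r.$$
We iterate this inequality, using $u_t(f)\leq n^{p+1}\|f\|_{\infty}$ to discard the remainder, and then let $n\to\infty$. This proves \eqref{E:10}.

Next, we classify pairs of distinct balls according to the replacement at which their ancestral lines separate. This yields the many-to-two formula
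$$\E_s(X_t(g)X_t(f))=\cQ_t(gf)(s)+\int_0^t\cQ_r B(\cQ_{t-r}g,\cQ_{t-r}f)(s)\,\dd r,$$
where $B(g,f)(x)=E_x(\zeta(g)\zeta(f)-\zeta(gf))$. By \eqref{E:2}, $B(g,f)\leq K\|g\|_{\infty}\cK f$. As $\cQ_r\cK\cQ_{t-r}=\cK\cQ_t\geq \cQ_t$, we get \eqref{E:11}.
\end{proof}

With $\kappa\coloneqq\kappa_0\|\cK\one\|_{\infty}$, we note for later use that
\begin{equation}\label{E:12}
\cA_t\one\leq\e^{\kappa t}\qquad\text{and}\qquad\pi\cA_t\leq\e^{\kappa t}\pi.
\end{equation}

\subsection{A single test function}

For $f\in\Linf$, set $\Gamma f(s)=E_s((\zeta(f)-f(s))^2)$, so that $\Gamma f\leq K\|f\|^2_{\infty}$ and $\pi(\Gamma f)=\sigma^2(f)$. The process
\begin{equation}\label{E:13}
M_t(f)\coloneqq X_t(f)-\int_0^tX_r(\cR f)\,\dd r
\end{equation}
is a square integrable martingale with bracket $\int_0^tX_r(\Gamma f)\,\dd r$. Similarly, the bracket of the martingale $(X_r(\cQ_{t-r}f))_{r\leq t}$ gives
\begin{equation}\label{E:14}
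v_tf(s)\coloneqq\operatorname{Var}_s(X_t(f))=\int_0^t\cQ_r\Gamma(\cQ_{t-r}f)(s)\,\dd r.
\end{equation}
Let $\theta'=\lambda/2$ if $\theta<\lambda/2$, and pick any $\theta'\in(\theta,\lambda)$ otherwise. For centered $f$, \eqref{E:4} and \eqref{E:14} yield $\E(X_t(f)^2)\leq K\e^{2\theta't}\|f\|_{\infty}^2$. The function $\cR f$ is centered too, so \eqref{E:13} and Doob's inequality show that
\begin{equation}\label{E:15}
\E\Big(\sup_{t\leq r\leq t+1}X_r(f)^2\Big)\leq K\e^{2\theta't}\|f\|_{\infty}^2.
\end{equation}

\begin{lemma}\label{L:LLN}
There is a random variable $W\in(0,\infty)$ such that for every $f\in\Linf$, almost surely,
$$\lim_{t\to\infty}\e^{-\lambda t}X_t(f)=W\pi(f),\qquad\lim_{n\to\infty}\frac{\e^{\lambda\tau_n}}{n}=\frac{\lambda}{W},\qquad\lim_{n\to\infty}\frac{U_n(f)}{n}=\lambda\pi(f).$$
\end{lemma}

\begin{proof}
Let $W$ be the limit of the positive martingale $\e^{-\lambda t}X_t(h)$. By \eqref{E:14}, this martingale is bounded in $L^2(\P_s)$ uniformly in $s$. Since $\inf h>0$, it follows that $\inf_s\P_s(W>0)>0$. The urn is never empty, so the conditional probability of $\{W>0\}$ given the past stays bounded away from $0$. Thus $W>0$ a.s.\ by L\'evy's zero-one law.

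The first limit now follows from \eqref{E:15} for $f-\pi(f)h$ and the Borel--Cantelli lemma. The number of replacements is a counting process with intensity $N_t$, and is therefore a.s.\ equivalent to $\int_0^tN_r\,\dd r\sim W\e^{\lambda t}/\lambda$. This gives the second limit, and then the third.
\end{proof}

\begin{lemma}\label{L:fdd}
If the urn is small, then $n^{-1/2}(U_n-U_n(\one)\pi)$ converges to $G$ in the sense of finite dimensional distributions.
\end{lemma}

\begin{proof}
By linearity, it suffices to consider one centered function $f$. Fix $T>1$, set $m=\lfloor\e^{-\lambda T}n\rfloor$, and write
$$U_n(f)=U_m(\cQ_Tf)+\big(X_{\tau_m+T}(f)-U_m(\cQ_Tf)\big)+\big(X_{\tau_n}(f)-X_{\tau_m+T}(f)\big).$$
The sequence $\tau_m-\lambda^{-1}\log m$ is tight. Hence, by \eqref{E:15}, the variables $U_m(g)/(\sqrt m\,\|g\|_{\infty})$, with $m\geq1$ and $g\neq 0$ centered, form a tight family. After division by $\sqrt n$, the first term is thus $O(\e^{(\theta-\lambda/2)T})$ in probability, uniformly in $T$.

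Given $U_m$, the second term is a sum of $U_m(\one)$ independent centered variables, whose moments of order $1+p$ are bounded by \eqref{E:10}. Its conditional variance is $U_m(v_Tf)$. By Lemma \ref{L:LLN} and \eqref{E:14},
$$\lim_{n\to\infty}n^{-1}U_m(v_Tf)=\lambda\e^{-\lambda T}\pi(v_Tf)=\lambda\int_0^T\e^{-\lambda u}\sigma^2(\cQ_uf)\,\dd u\qquad\text{a.s.}$$
By Lyapunov's theorem, the second term divided by $\sqrt n$ is asymptotically normal with this variance.

Last, $\tau_n-\tau_m\to T$ a.s. So for $0<\varepsilon<1$, the third term is eventually bounded by the oscillation of $X(f)$ on the interval $J$ with endpoints $\tau_m+T\pm\varepsilon$, which are stopping times. We use the decomposition \eqref{E:13}. The integral contributes at most $2\varepsilon\sup_J|X_r(\cR f)|$, and $n^{-1/2}\sup_J|X_r(\cR f)|$ is tight by \eqref{E:15}, uniformly in $\varepsilon$. The increment of the bracket of $M(f)$ over $J$ is eventually at most $K\varepsilon n$ by Lemma \ref{L:LLN}. Applying Lenglart's inequality and letting $\varepsilon\to0$, we find that the third term is $o(\sqrt n)$ in probability. It remains to let $T\to\infty$.
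\end{proof}

\section{Sums over independent clusters}

In this section, we fix $q\geq1$ and $\gamma\in(0,1)$ with
\begin{equation}\label{E:16}
\gamma(1+q)>1,
\end{equation}
and say gauge for $\gamma$-gauge, with the convention $w(0)=0$. If $w$ is a gauge, then so is $x\mapsto aw(bx)$ for any $a,b>0$. Moreover $w(bx)\leq b^{\gamma}w(x)$ when $b\leq1$, and $w(bx)\leq bw(x)$ when $b\geq1$. In particular $w(y)\leq(1+y/x)w(x)$, so for any random variable $Z\geq0$,
\begin{equation}\label{E:17}
\E(w(Z))\leq2w(x)\qquad\text{whenever }\E(Z)\leq x.
\end{equation}

Let $\B$ be a finite dimensional normed space; no constant below depends on $\B$. The letters $\chi,\chi_1,\chi_2,\ldots$ denote fair random signs, independent of each other and of everything else. For a probability measure $\nu$ on $\B$ and a gauge $w$, we write $\nu\prec w$ if
$$\E\Big\|\sum_{i=1}^{\mathsf N_x}\chi_iy_i\Big\|\leq w(x)\qquad\text{for all }x>0,$$
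where the $y_i$ are i.i.d.\ with law $\nu$, and $\mathsf N_x$ is an independent Poisson variable with mean $x$. For a bounded measurable map $\varphi:S\to\B$, we write $\varphi\prec w$ if the image of $\pi$ by $\varphi$ has this property.

By Jensen's inequality, adding an independent centered variable can only increase the expectation of a norm. Thus, if $\nu\prec w$ and $(y_i)$ are the atoms of a Poisson point process whose intensity is at most $x\nu$ on $\B\setminus\{0\}$, then
\begin{equation}\label{E:18}
\E\Big\|\sum_i\chi_iy_i\Big\|\leq w(x).
\end{equation}

A finite point process $\eta$ on $\B$ will be called a cluster, and $\Sigma\eta$ denotes the sum of its atoms. We stress that the atoms of a cluster may depend on each other in an arbitrary way.

\begin{lemma}\label{L:cluster}
There is a constant $c_0\geq1$, depending only on $q$ and $\gamma$, such that the following holds whenever $\nu\prec w$.
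\begin{enumerate}
\item[(i)] If $\eta_1,\ldots,\eta_n$ are independent clusters with $\sum_i\E(\eta_i(\one)^q\eta_i)\leq x\nu$, then
$$\E\Big\|\sum_{i=1}^n\chi_i\,\Sigma\eta_i\Big\|\leq c_0w(x).$$
\item[(ii)] If $\eta$ is a cluster with $\E(\eta(\one)^q\eta)\leq b\nu$, then the law $\nu'$ of $\Sigma\eta$ satisfies $\nu'\prec2c_0w(b\,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) List the atoms of $\eta_i$ in a uniformly random order as $y_{i,1},y_{i,2},\ldots$, and set $y_{i,r}=0$ for $r>\eta_i(\one)$. For every Borel set $A\subset\B\setminus\{0\}$,
$$\sum_i\P(y_{i,r}\in A)=\sum_i\E\Big(\frac{\eta_i(A)}{\eta_i(\one)};\ \eta_i(\one)\geq r\Big)\leq r^{-1-q}x\nu(A).$$
Fix $r$. The variables $Z_i=\chi_iy_{i,r}$ are independent and symmetric. Let $Z_{i,1},Z_{i,2},\ldots$ be independent copies of $Z_i$, and let $n_i$ be independent Poisson variables with mean $1$. Two applications of Jensen's inequality give Le Cam's bound
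$$(1-\e^{-1})\,\E\Big\|\sum_iZ_i\Big\|\leq\E\Big\|\sum_i(n_i\wedge1)Z_{i,1}\Big\|\leq\E\Big\|\sum_i\sum_{j\leq n_i}Z_{i,j}\Big\|.$$
By \eqref{E:18}, the right-hand side is at most $w(r^{-1-q}x)\leq r^{-\gamma(1+q)}w(x)$. We now sum over the layers $r\geq1$, using the triangle inequality and \eqref{E:16}.

(ii) Condition on $\mathsf N_x$ and apply (i) to $\mathsf N_x$ independent copies of $\eta$. This gives the bound $c_0w(b\mathsf N_x)$, and we conclude with \eqref{E:17}.
\end{proof}

The next statement plays the role of Schur's test.

\begin{lemma}\label{L:Schur}
Let $\cT$ be a signed kernel on $S$ with $|\cT|\one\leq a$ and $\pi|\cT|\leq b\pi$, where $a,b>0$. If $\varphi\prec w$, then $\cT\varphi\prec a\,w(b\,\cdot/a)$.
\end{lemma}

\begin{proof}
Let $V$ have law $\pi$. Given $V=s$, set $Z=\varphi(x)$ with probability $\cT^+(s,\dd x)/a$, $Z=-\varphi(x)$ with probability $\cT^-(s,\dd x)/a$, and $Z=0$ with the remaining probability. Away from $0$, the law of $\chi Z$ is at most $b/a$ times that of $\chi\varphi(V)$. So by \eqref{E:18}, the law of $Z$ is $\prec w(b\,\cdot/a)$. As $\cT\varphi(V)=a\,\E(Z\mid V)$, the claim follows from Jensen's inequality.
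\end{proof}

\section{Key inequalities}\label{S:key}

We assume \eqref{E:6} throughout this section. Our first task is to separate the descendants of a ball which still remember its color from the others.

\begin{lemma}\label{L:split}
There exist $q\in(1,p]$, $\beta<\lambda$ and $K_0<\infty$ with the following property. For every $T>0$, there are $L<\infty$ and a measurable set $H\subset S\times S$, with sections $H_s$, such that for all $s\in S$ and $f\geq0$,
\begin{align}
\E_s\left(N_T^q\,X_T(f\one_{S\setminus H_s})\right)&\leq L\pi(f),\label{E:19}\\
\E_s\left(X_T(H_s)\right)&\leq K_0\e^{\theta T},\label{E:20}\\
\int_S\E_s\left(X_T(H_s)^q\,X_T(f\one_{H_s})\right)\pi(\dd s)&\leq K_0\e^{\beta T}\pi(f).\label{E:21}
\end{align}
\end{lemma}

\begin{proof}
The constants $K$ in this proof do not depend on $T$. Take $L=\e^{(\kappa+\lambda)T}$. Since $S$ is a Borel space, $\cA_T(s,\cdot)$ has a jointly measurable density with respect to $\cA_T(s,\cdot)+L\pi$. Let $H$ be the set where this density exceeds $1/2$. Then
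$$\cA_T(s,\cdot)\leq L\pi\ \text{ on }S\setminus H_s,\qquad\text{and}\qquad\cA_T(s,\cdot)\geq L\pi\ \text{ on }H_s.$$
The first inequality and \eqref{E:10} give \eqref{E:19} for any $q\leq p$. The second one and \eqref{E:12} give
\begin{equation}\label{E:22}
\pi(H_s)\leq\e^{-\lambda T}\qquad\text{and}\qquad\int_S\pi(f\one_{H_s})\,\pi(\dd s)\leq\e^{-\lambda T}\pi(f).
\end{equation}

We deduce from \eqref{E:9}, \eqref{E:4} and the first half of \eqref{E:22} that
$$\sup_{r\leq T}\|\cQ_r\one_{H_s}\|_{\infty}\leq K\e^{\theta T},$$
which contains \eqref{E:20}. Again by \eqref{E:9},
$$\cK\cQ_T(f\one_{H_s})(s)\leq K\e^{\lambda T}\pi(f\one_{H_s})+\cK|\cD_T|f(s).$$
By the second half of \eqref{E:22} and \eqref{E:5}, the integral of the right-hand side against $\pi(\dd s)$ is at most $K\e^{\theta^*T}\pi(f)$. Inserting both estimates in \eqref{E:11}, we arrive at
$$\int_S\E_s\left(X_T(H_s)X_T(f\one_{H_s})\right)\pi(\dd s)\leq K(1+T)\e^{(\theta+\theta^*)T}\pi(f).$$
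If $X_T(H_s)$ is raised to the power $p$, the same integral is at most $\e^{\kappa T}\pi(f)$, by \eqref{E:10} and \eqref{E:12}. Thanks to \eqref{E:6}, we can choose $\varepsilon\in(0,1)$ and $\beta$ with
$$(1-\varepsilon)(\theta+\theta^*)+\varepsilon\kappa<\beta<\lambda.$$
H\"older's inequality then yields \eqref{E:21} with $q=1-\varepsilon+\varepsilon p$.
\end{proof}

We keep this value of $q$, and fix $\gamma<1/2$ so close to $1/2$ that \eqref{E:16} holds and
\begin{equation}\label{E:23}
\alpha\coloneqq\gamma(\lambda+\theta-\theta^*)-\theta>0.
\end{equation}
This is possible because $q>1$ and $\theta+\theta^*<\lambda$. Note that $\gamma\lambda-\theta\geq\alpha$, since $\theta\leq\theta^*$.

We call a probability kernel $Y$ from $S$ to $\B$ a \emph{marking} if all the laws $Y(s,\cdot)$ are symmetric. Given a finite family of balls $m$, we attach to each ball an independent mark, with law $Y(s,\cdot)$ if its color is $s$, and write $Y[m]$ for the sum of the marks. We also set $[Y]_1=\sup_s\int\|y\|\,Y(s,\dd y)$. The following estimate is the heart of the argument; allowing general markings is what makes the induction possible.

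\begin{lemma}\label{L:dom}
For every marking $Y$, every gauge $w$ with $\pi Y\prec w$, and every $t\geq0$,
$$\E\|Y[X_t]\|\leq K\left(w(\e^{\lambda t})+[Y]_1\,\e^{\gamma\lambda t}\right).$$
\end{lemma}

\begin{proof}
Fix $T$ so large that, with $b\coloneqq K_0\e^{\beta T}$,
\begin{equation}\label{E:24}
2c_0\,(b\,\e^{-\lambda T})^{\gamma}\leq1/2\qquad\text{and}\qquad K_0\e^{\theta T}\leq\e^{\gamma\lambda T},
\end{equation}
and take $L$ and $H$ from Lemma \ref{L:split}. We define a new marking by letting $Y'(s,\cdot)$ be the law of $Y[\one_{H_s}X_T]$ under $\P_s$. By \eqref{E:20}, $[Y']_1\leq\e^{\gamma\lambda T}[Y]_1$. When $s$ has law $\pi$, the marks of the balls of $\one_{H_s}X_T$ form a cluster $\eta$, and \eqref{E:21} says that $\E(\eta(\one)^q\eta)\leq b\,\pi Y$. Hence, by Lemma \ref{L:cluster}(ii),
$$\pi Y'\prec2c_0w(b\,\cdot).$$

Now condition on $X_r$, and let $s_1,\ldots,s_{N_r}$ be the colors of its balls. By the branching property, $X_{r+T}$ is the sum of independent point processes $X^i$, where $X^i$ has the law of $X_T$ under $\P_{s_i}$. We split
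$$Y[X_{r+T}]=\sum_iY[\one_{S\setminus H_{s_i}}X^i]+\sum_iY[\one_{H_{s_i}}X^i].$$
The second sum has the same law as $Y'[X_r]$. The terms of the first sum are independent and symmetric, so we may multiply them by random signs. By \eqref{E:19}, the marks of $\one_{S\setminus H_{s_i}}X^i$ form a cluster $\eta_i$ with $\E(\eta_i(\one)^q\eta_i)\leq L\,\pi Y$. Lemma \ref{L:cluster}(i) bounds the conditional expected norm of the first sum by $c_0w(LN_r)$. Let $K_1$ be such that $L\,\E(N_r)\leq K_1\e^{\lambda(r+T)}$ for all $r$. Using \eqref{E:17}, we get
\begin{equation}\label{E:25}
\E\|Y[X_{r+T}]\|\leq2c_0w(K_1\e^{\lambda(r+T)})+\E\|Y'[X_r]\|.
\end{equation}

Set $Y_0=Y$ and $Y_{j+1}=Y_j'$, so that
$$\pi Y_j\prec(2c_0)^jw(b^j\,\cdot)\qquad\text{and}\qquad [Y_j]_1\leq\e^{\gamma\lambda jT}[Y]_1.$$
Iterating \eqref{E:25} $k=\lfloor t/T\rfloor$ times, we obtain
$$\E\|Y[X_t]\|\leq\sum_{j=0}^{k-1}(2c_0)^{j+1}w\left((b\,\e^{-\lambda T})^jK_1\e^{\lambda t}\right)+[Y_k]_1\,\E(N_{t-kT}).$$
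By \eqref{E:24}, the $j$-th term of the sum is at most $2^{1-j}c_0w(K_1\e^{\lambda t})$. The last term is at most $K\e^{\gamma\lambda t}[Y]_1$, and the proof is complete.
\end{proof}

We can now remove the random signs.

\begin{corollary}\label{C:key}
Let $\varphi:S\to\B$ be bounded and measurable, with $\pi(\varphi)=0$ and $\varphi\prec w$. Set $\omega(t)=w(\e^{\lambda t})+\|\varphi\|_{\infty}\e^{\gamma\lambda t}$. Then for all $t\geq0$ and $z>0$,
$$\E\|X_t(\varphi)\|\leq K\omega(t)\qquad\text{and}\qquad\P\Big(\sup_{t\leq r\leq t+1}\|X_r(\varphi)\|>z\,\omega(t)\Big)\leq\frac Kz.$$
\end{corollary}

\begin{proof}
Put $\varphi_j=\cQ_j\varphi=\cD_j\varphi$. By \eqref{E:4}, \eqref{E:5} and Lemma \ref{L:Schur},
$$\|\varphi_j\|_{\infty}\leq K\e^{\theta j}\|\varphi\|_{\infty}\qquad\text{and}\qquad\varphi_j\prec w_j\coloneqq K\e^{\theta j}w(\e^{(\theta^*-\theta)j}\,\cdot).$$
With $n=\lfloor t\rfloor$, we have the telescopic sum
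$$X_t(\varphi)=X_{t-n}(\varphi_n)+\sum_{j=0}^{n-1}\big(X_{t-j}(\varphi_j)-X_{t-j-1}(\varphi_{j+1})\big).$$
The expected norm of the first term is at most $K\e^{\theta t}\|\varphi\|_{\infty}\leq K\omega(t)$.

Given $X_{t-j-1}$, the $j$-th difference is a sum of independent centered variables, one for each ball. By the symmetrization inequality, its expected norm is at most $2\,\E\|Y_j[X_{t-j-1}]\|$, where now $Y_j(s,\cdot)$ is the law of $\chi X_1(\varphi_j)$ under $\P_s$. Plainly $[Y_j]_1\leq K\e^{\theta j}\|\varphi\|_{\infty}$. Further, $\int\E_s(N_1^qX_1)\,\pi(\dd s)\leq\e^{\kappa}\pi$ by \eqref{E:10} and \eqref{E:12}. Applying Lemma \ref{L:cluster}(ii) to the image of $X_1$ by $\varphi_j$, we get $\pi Y_j\prec Kw_j$. So Lemma \ref{L:dom} bounds the expected norm of the $j$-th difference by
$$K\e^{\theta j}\left(w\big(\e^{\lambda t-(\lambda+\theta-\theta^*)j}\big)+\|\varphi\|_{\infty}\e^{\gamma\lambda(t-j)}\right)\leq K\e^{-\alpha j}\omega(t),$$
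with $\alpha$ as in \eqref{E:23}. Summing over $j$ proves the first claim.

The function $\cR\varphi$ is centered and bounded by $K\|\varphi\|_{\infty}$, and $\cR\varphi\prec Kw$ by Lemma \ref{L:Schur}. The first claim, for $\varphi$ and for $\cR\varphi$, shows that
$$\E\int_t^{t+1}\|X_r(\cR\varphi)\|\,\dd r\leq K\omega(t)\qquad\text{and}\qquad\E\|M_{t+1}(\varphi)-M_t(\varphi)\|\leq K\omega(t).$$
The second claim follows from \eqref{E:13}, Markov's inequality, and Doob's inequality for the submartingale $(\|M_r(\varphi)-M_t(\varphi)\|)_{r\geq t}$.
\end{proof}

\section{Applying tightness criteria}

For a finite class $\cF$, we take $\B=\ell^{\infty}(\cF)$ and $\varphi=(f-\pi(f))_{f\in\cF}$. As $\varphi$ is centered, $\E\|\sum_{i\leq m}\chi_i\varphi(V_i)\|\leq2\Delta_m(\cF)$. Thus by \eqref{E:17}, for any gauge $w$,
\begin{equation}\label{E:26}
\Delta_m(\cF)\leq w(m)\ \text{ for all }m\geq1\quad\Longrightarrow\quad\varphi\prec4w.
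\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\gamma$ as in Section \ref{S:key}. By monotone convergence, we may suppose that $\cF$ is finite. Then $\varphi\prec4w$, $\|\varphi\|_{\infty}\leq2$, and $\|U_n-U_n(\one)\pi\|_{\cF}=\|X_{\tau_n}(\varphi)\|$. By Lemma \ref{L:LLN}, there is $A<\infty$ such that
$$\P\left(|\tau_n-\lambda^{-1}\log n|>A\right)\leq\varepsilon/2\qquad\text{for all }n\geq1.$$
Since $n^{\gamma}\leq w(n)$, the function $\omega$ of Corollary \ref{C:key} satisfies $\omega(t)\leq6\e^{\lambda A}w(n)$ for $t\leq\lambda^{-1}\log n+A$. Covering the relevant times by at most $2A+1$ unit intervals, we bound the probability in the statement by $\varepsilon/2+K(2A+1)\e^{\lambda A}/z$. It remains to choose $z$ large.
\end{proof}

We shall use two standard facts. Given a finite partition of $\cF$, we always write $\cH$ for the class of differences $f-g$, where $f$ and $g$ belong to the same block. Let $(Z_n)$ be random signed measures whose finite dimensional distributions converge. By \cite[Theorems 1.5.4 and 1.5.6]{VW}, $Z_n$ converges in law in $\ell^{\infty}(\cF)$ if and only if for every $\varepsilon>0$, there is a finite partition with
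\begin{equation}\label{E:27}
\limsup_{n\to\infty}\P(\|Z_n\|_{\cH}>\varepsilon)\leq\varepsilon.
\end{equation}
Next, let $Z$ be a sum of independent centered random signed measures, each with $\|\cdot\|_{\cH}\leq b$. Hoffmann-J\o rgensen's inequality \cite[Proposition 6.8]{LT}, applied after symmetrization, gives
\begin{equation}\label{E:28}
\P(\|Z\|_{\cH}>z)\leq1/100\quad\Longrightarrow\quad\E\|Z\|_{\cH}\leq12(b+z).
\end{equation}
In particular, $\cF$ is $\pi$-Donsker if and only if for every $\varepsilon>0$, there is a finite partition with
\begin{equation}\label{E:29}
\limsup_{m\to\infty}m^{-1/2}\Delta_m(\cH)\leq\varepsilon.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
We may suppose that $\cF$ is bounded by $1/2$. Since $U_n(\one)\sim\lambda n$ a.s., it is equivalent to work with $Z_n=n^{-1/2}(U_n-U_n(\one)\pi)$.

(i) Let $\varepsilon>0$, and take $z$ from Theorem \ref{T1}. By \eqref{E:29}, there are a finite partition and $m_0\geq1$ such that $\Delta_m(\cH)\leq\varepsilon\sqrt m/(2z)$ for all $m\geq m_0$. As $\Delta_m(\cH)\leq2m$ for all $m$, Theorem \ref{T1} applies to $\cH$ with
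$$w(x)=\frac{\varepsilon\sqrt x}{2z}+2m_0x^{\gamma}.$$
Because $\gamma<1/2$, we have $zw(n)\leq\varepsilon\sqrt n$ for large $n$. This is \eqref{E:27}, and Lemma \ref{L:fdd} identifies the limit.

(ii) At each step, we toss a coin with success probability $c$ to decide whether the replacement has the form $\zeta'+\delta_V$, and in that case we call the ball $V$ fresh. Balls are picked regardless of their colors, so the color of a fresh ball need not be sampled before that ball is picked. Hence the fresh balls which have not been picked up to step $n$ have i.i.d.\ colors with law $\pi$, independent of the rest of the history.

There are many such balls. Indeed, let $d=\min(1/4,c\lambda/16)$ and $k=\lfloor dn\rfloor$. With probability tending to one, the last $k$ of the first $n$ steps create at least $ck/2$ fresh balls, and the urn contains at least $\lambda n/2$ balls during that period. Each of these steps then picks one of these fresh balls with conditional probability at most $2d/\lambda\leq c/8$. So with probability tending to one, at least $m\coloneqq\lfloor ck/4\rfloor$ of them are never picked.

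On this event, resample the colors of the first $m$ of them. We obtain a measure $U_n'$ with the same law and the same mass as $U_n$, and $U_n-U_n'=\sum_{i\leq m}(\delta_{V_i}-\delta_{V_i'})$, where all the $V_i$ and $V'_i$ are independent with law $\pi$. Take $\varepsilon<1/200$ and a partition satisfying \eqref{E:27}. Then for large $n$,
$$\P\Big(\Big\|\sum_{i\leq m}(\delta_{V_i}-\delta_{V_i'})\Big\|_{\cH}>2\varepsilon\sqrt n\Big)\leq1/100.$$
Jensen's inequality and \eqref{E:28} give $\Delta_m(\cH)\leq24(1+\varepsilon\sqrt n)$. Since $m\sim cdn/4$, and $m$ runs through all large integers, we have checked \eqref{E:29}.
\end{proof}

\begin{remark}\label{R:proj}
The argument also applies to urns which are not small, once the large eigenvalues have been projected out. Keep \eqref{E:1}--\eqref{E:4}, so that Lemma \ref{L:LLN} holds. Let $\Pi$ be a signed kernel with $\Pi^2=\Pi$, $\Pi\cR=\cR\Pi$ and $|\Pi|\leq K\one\otimes\pi$. Suppose that $\cD_t'=\cQ_t(I-\Pi)$ satisfies \eqref{E:4} and \eqref{E:5} with exponents that fulfill \eqref{E:6}. Then for every $\pi$-Donsker class $\cF$,
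$$n^{-1/2}\,(U_n-U_n(\one)\pi)(I-\Pi)$$
converges in law in $\ell^{\infty}(\cF)$ to a Gaussian process. Indeed, \eqref{E:9} holds for $\cD'_t$, the null space of $\Pi$ is stable under $\cR$, and $\cQ_t=\cD_t'$ on that space. These are the only properties of $\cD_t$ and of centered functions that were used in Lemma \ref{L:fdd} and in Section \ref{S:key}, besides the bounds \eqref{E:4} and \eqref{E:5}. Finally, $\varphi\prec w$ implies $(I-\Pi)\varphi\prec Kw$, by Lemma \ref{L:Schur}.
\end{remark}

\section{Sharpness of the spectral condition}

In the following example, balls drift towards rare colors while they keep a label. This creates correlations which are harmless for one bounded function, but which a Donsker class can detect.

\begin{proof}[Proof of Theorem \ref{T3}]
Set $\theta=\vartheta\lambda$ and $\theta^*=\vartheta^*\lambda$. Since $\vartheta+\vartheta^*>1$, we can choose $\lambda\in(0,1)$ so small that
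$$b\coloneqq\frac{(1+\theta)(1+\theta^*)}{(1+\lambda/2)^2}>1.$$
Let $r=(1+\theta)/(1+\theta^*)<1$, $S=\{0,1,\ldots\}\times[0,1)$, and $\pi(\{k\}\times\dd u)=(1-r)r^k\,\dd u$. Consider the shift $\cT f(k,u)=f(k+1,u)$ and the operator $\cR_0=(1+\theta)\cT-I$. We have $\pi\cT\leq\pi/r$, so $\mu\coloneqq\lambda\pi-\pi\cR_0$ is a positive measure, with mass $\lambda-\theta<1$.

A ball with color $(k,u)$ is replaced by one ball with color $(k+1,u)$, by a second such ball with probability $\theta$, and independently, with probability $\mu(\one)$, by a further ball whose color has law $\bar\mu$. Then $\cR=\cR_0+\one\otimes\mu$, and \eqref{E:1}--\eqref{E:3} hold with $h=\one$. By Duhamel's formula, the rows of $\cQ_t-\e^{t\cR_0}$ are all equal. Integrating against $\pi$ identifies them, and gives
$$\cD_t=\e^{t\cR_0}-\one\otimes\pi\e^{t\cR_0}.$$
Since $\e^{t\cR_0}\one=\e^{\theta t}$ and $\pi\e^{t\cR_0}\leq\e^{\theta^*t}\pi$, both \eqref{E:4} and \eqref{E:5} hold.

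Let $f(j,u)=\one_{\{j=k\}}\psi(u)$, where $k\geq1$ and $\int\psi=0$. Then $g=\cQ_tf=\e^{t\cR_0}f$ satisfies $\mu(g)=0$ and
$$g(0,u)=\e^{-t}\frac{((1+\theta)t)^k}{k!}\psi(u).$$
The contribution of the last ball to $\zeta(g)$ is centered and independent of the rest, so
$$\sigma^2(g)\geq\mu(g^2)\geq(1-r)\int_0^1g(0,u)^2\,\dd u.$$
Writing $c$ for positive constants independent of $k$ and $\psi$, we get from \eqref{E:7} that
\begin{equation}\label{E:30}
\E(G(f)^2)\geq c\binom{2k}{k}\Big(\frac{1+\theta}{2+\lambda}\Big)^{2k}\int\psi^2\geq\frac{c\,(br)^k}{k}\int\psi^2.
\end{equation}

For $k\geq1$, divide $\{k\}\times[0,1)$ into $2d_k$ cells of equal length, where $d_k=\lceil r^{-k}k^{-4}\rceil$. Let $\cF$ consist of the indicators of finite unions of cells. The sum of $\sqrt{\pi(A)}$ over all cells $A$ is at most $\sum_k\sqrt{2d_kr^k}<\infty$. Partitioning $\cF$ according to the trace on finitely many levels, we see that \eqref{E:29} holds, so $\cF$ is $\pi$-Donsker.

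Group the cells of level $k$ in pairs, and let $f_1,\ldots,f_{d_k}$ be the differences of the two indicators in each pair. For every signed measure $\nu$, we have $\sum_j|\nu(f_j)|\leq2\|\nu\|_{\cF}$. By \eqref{E:30}, the variable $Z_k=\sum_j|G(f_j)|$ satisfies
$$\E(Z_k)\geq c\sqrt{d_k(br)^k/k}\geq c\,b^{k/2}k^{-5/2},$$
which tends to $\infty$. Moreover $\E(Z_k^2)\leq2\,\E(Z_k)^2$ by Minkowski's inequality, and therefore $\P(Z_k>\E(Z_k)/2)\geq1/8$ by the Paley--Zygmund inequality. Lemma \ref{L:fdd} now shows that for every $z>0$,
\[\liminf_{n\to\infty}\P\left(\sqrt n\,\|\bar U_n-\pi\|_{\cF}>z\right)\geq1/8.\qedhere\]
\end{proof}

\section{Urns with innovations}\label{S:innov}

For an urn with innovations, $\cR=\lambda_2I+a\otimes\mu$. Thus \eqref{E:3} holds with $\pi=\bar\mu$ and $h=a/\pi(a)$, and
$$\cD_t=\e^{\lambda_2t}(I-h\otimes\pi).$$
We may then take $\theta=\theta^*=\max(\lambda_2,0)$, and \eqref{E:6} reads $\rho<1/2$. We say that every initial ball, and every atom of an innovation $\xi$, founds a \emph{family}. When a ball is replaced, the $1+C$ balls with the same color that succeed it belong to its family.

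\begin{proof}[Proof of Theorem \ref{T4}(i)]
Apply Theorem \ref{T2}(i); the right-hand side of \eqref{E:7} equals $\sigma^2(f-\pi(f))/(1-2\rho)$. Since $E_s(\xi(\one))$ is bounded below and $E_s(\xi(\one)^2)$ is bounded above, we have $\inf_sP_s(\xi(\one)\geq1)>0$. An urn with independent innovations therefore produces fresh balls, and Theorem \ref{T2}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Here $\lambda=1$, $\pi$ is the uniform law on $[0,1]$, and the families grow as independent Yule processes with rate $1/2$. The initial families have size $O(\sqrt n)$ after $n$ steps, and may be ignored. Let $L_1(n)\geq L_2(n)\geq\ldots$ be the ranked sizes of the other families. We claim that a.s., there is a random $c>0$ such that for all large $n$,
\begin{equation}\label{E:31}
L_j(n)\leq c^{-1}\sqrt{n/j}\ \text{ for all }j,\qquad\text{and}\qquad L_j(n)\geq c\sqrt{n/j}\ \text{ for }j\leq cn.
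\end{equation}

Let $T_i$ be the time of the $i$-th innovation, and $Z_i(u)$ the size of its family at age $u$. Write $\omega_i^-$ and $\omega_i^+$ for the infimum and the supremum of $\e^{-u/2}Z_i(u)$. These pairs are i.i.d., with $\omega_i^->0$ and $\E((\omega_i^+)^2)<\infty$. By Lemma \ref{L:LLN}, $\e^{\tau_n}\sim n/W$ and $\e^{T_i}\sim2i/W$. So, up to random factors independent of $i$ and $n$, the size of the $i$-th family after $n$ steps lies between $\omega_i^-\sqrt{n/i}$ and $\omega_i^+\sqrt{n/i}$, provided that $T_i\leq\tau_n$. The latter holds for all $i\leq n/4$ when $n$ is large.

For a small $\varepsilon>0$, the indices $i$ with $\omega_i^-\geq\varepsilon$ have positive density, which gives the lower bound in \eqref{E:31}. Next, the number of indices $i$ with $(\omega_i^+)^2/i>1/x$ is a sum of independent Bernoulli variables with mean at most $Kx$. By Chebyshev's inequality and the Borel--Cantelli lemma along the powers of $2$, it is a.s.\ $O(x)$ as $x\to\infty$. So the $j$-th largest of the numbers $(\omega_i^+)^2/i$ is $O(1/j)$, which gives the upper bound.

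In Simon's model, the sizes of the families are independent of their colors. We may thus replace $U_n-U_n(\one)\pi$ by $\sum_{j\leq n}L_j(n)(\delta_{V_j}-\pi)$, with the $V_j$ independent of the sizes. Put
$$\Lambda_n(\cH)=\E\Big\|\sum_{j\leq n}j^{-1/2}(\delta_{V_j}-\pi)\Big\|_{\cH}.$$
By convexity and Jensen's inequality, the expected norm of a linear combination of independent centered variables, with nonnegative coefficients, is non-decreasing in each coefficient. So when \eqref{E:31} holds, the conditional expected norm of our sum, given the sizes, lies between $c\sqrt n\,\Lambda_{\lfloor cn\rfloor}(\cH)$ and $c^{-1}\sqrt n\,\Lambda_n(\cH)$. Moreover each term has norm $O(\sqrt n)=o(\sqrt{n\log n})$.

For a sufficiently small deterministic $c$, \eqref{E:31} holds for large $n$ with probability as close to one as we wish. We apply Markov's inequality in one direction, and \eqref{E:28} conditionally on the sizes in the other. This shows that the criterion \eqref{E:27} for the urn, normalized by $\sqrt{n\log n}$, is equivalent to the existence, for every $\varepsilon>0$, of a finite partition with
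$$\limsup_{n\to\infty}\Lambda_n(\cH)/\sqrt{\log n}\leq\varepsilon.$$
For the same reasons, this is also equivalent to \eqref{E:27} for the weighted i.i.d.\ sums in the statement. Finite dimensional distributions converge in both cases, by \cite[Theorem 2(iii)]{Bertoin} and by Lindeberg's theorem. The first assertion follows.

We now construct the counterexample. For $k\geq1$, set $J=J_k=2^{k^6}$ and divide $[0,1)$ into $J^3$ cells of equal length. Let $\cF_k$ be the finite class of functions
$$k^{-2}\sum_{j=1}^Jj^{-1/2}\one_{A_j},\qquad\text{where }A_1,\ldots,A_J\text{ are distinct cells},$$
and let $\cF=\bigcup_k\cF_k$. We check that
\begin{equation}\label{E:32}
\E\Big\|\sum_{i\leq m}\chi_i\delta_{V_i}\Big\|_{\cF_k}\leq3k^{-2}\sqrt m\qquad\text{for all }m\geq1.
\end{equation}
The norm is at most $k^{-2}(2\sqrt m+R)$, where $R$ counts the pairs of sample points that share a cell. If $m\leq J^2$, then $\E(R)\leq m^2J^{-3}\leq\sqrt m$, as needed. The norm is also at most $2k^{-2}\sqrt J\max_A|c_A|$, where $c_A=\sum_{i\leq m}\chi_i\one_A(V_i)$. If $m>J^2$, then
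$$\E\big(\max_A c_A^4\big)\leq\sum_A\E(c_A^4)\leq m+3m^2J^{-3}\leq4m^2J^{-2},$$
and \eqref{E:32} follows again. Since $\sum k^{-2}<\infty$, symmetrization and \eqref{E:32} give \eqref{E:29}, so $\cF$ is $\pi$-Donsker.

On the other hand, $V_1,\ldots,V_J$ fall in distinct cells $A_1,\ldots,A_J$ with probability at least $1-1/J$. For the corresponding $f\in\cF_k$, we have
$$\sum_{j\leq J}j^{-1/2}(f(V_j)-\pi(f))\geq k^{-2}(\log J-4J^{-2}).$$
After division by $\sqrt{\log J}$, this tends to $\infty$ with $k$. The weighted sums are thus not even bounded in probability in $\ell^{\infty}(\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(iii)]
A $\pi$-Donsker class has $\Delta_m(\cF)=O(\sqrt m)$ by \eqref{E:28}. In general we may suppose that $1/2<\gamma<\rho$, so Lemma \ref{L:cluster} is available with $q=1$. In this proof, constants may depend on $\cF$. Let $\varphi=(f-\pi(f))_{f\in\cF}$. The estimates below are made for finite subclasses, and extend to $\cF$ by monotone convergence. By \eqref{E:26}, $\varphi\prec w$ with $w(x)=Kx^{\gamma}$.

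Let $Z(u)$ be the size at age $u$ of the family founded by a ball with color $s$. Then $\e^{-\lambda_2u}Z(u)$ is a martingale with mean $1$, and since $\lambda_2>0$, its second moment is bounded uniformly in $s$ and $u$. For $k\geq0$, let $X_t^{(k)}$ be the part of $X_t$ formed by the families founded during the time interval $(k,k+1]$, and set $B_k(t)=\e^{-\lambda_2t}X_t^{(k)}(\varphi)$. Because $E_s(C)=\lambda_2$ and $\mu(\varphi)=0$, this is a martingale, which vanishes up to time $k$. We shall show that
\begin{equation}\label{E:33}
\E\|B_k(t)\|\leq K\e^{-(\lambda_2-\gamma\lambda)k}\qquad\text{for all }t\geq k+1.
\end{equation}

Condition on $X_k$, and let $\eta_i$ be the part of $X_{k+1}^{(k)}$ which descends from its $i$-th ball. Then
$$\e^{\lambda_2(k+1)}B_k(t)=\sum_{i=1}^{N_k}\ \sum_{x\in\eta_i}\omega_x\varphi(x),$$
where the inner sums are independent and centered. Given the $\eta_i$, the weights $\omega_x$ are independent, and $\omega_x$ has the law of $\e^{-\lambda_2u}Z(u)$ for the color $x$ and $u=t-k-1$.

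Let $\nu$ be the law of $\omega_V\varphi(V)$, where $V$ has law $\pi$. We apply Lemma \ref{L:cluster}(ii) to the cluster made of $\lceil\omega_V\rceil$ atoms at $\varphi(V)$. As $\E(\lceil\omega_V\rceil^2\mid V)\leq K$, the law of $\lceil\omega_V\rceil\varphi(V)$ is $\prec Kw$. The contraction principle for random signs then gives $\nu\prec Kw$.

We also have $\E(\eta_i(\one)\eta_i\mid X_k)\leq K\pi$. To see this, enlarge the space of colors by a label which is inherited by copies, and equals $0$ for the initial ball and $1$ for innovations. By \eqref{E:8}, the enlarged urn satisfies \eqref{E:2}. Its kernel $\cK$ is at most $K(I+\one\otimes\tilde\pi)$, where $\tilde\pi$ is the copy of $\pi$ on the colors with label $1$. The same is then true of $\cA_1$, and the claim follows from \eqref{E:10}.

Symmetrization and Lemma \ref{L:cluster}(i) now bound the conditional expected norm of the double sum by $Kw(N_k)$. Together with \eqref{E:17}, this proves \eqref{E:33}.

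Since $\gamma\lambda<\lambda_2$, Doob's inequality and the Borel--Cantelli lemma show that $\sum_k\sup_t\|B_k(t)\|<\infty$ a.s. Each $B_k(t)$ involves only finitely many families, so it converges a.s.\ in $\ell^{\infty}(\cF)$ as $t\to\infty$. The same holds for the contribution of the initial families. Hence $\e^{-\lambda_2t}X_t(\varphi)$ converges a.s.\ in $\ell^{\infty}(\cF)$. We finally take $t=\tau_n$, and recall from Lemma \ref{L:LLN} that $\e^{\lambda_2\tau_n}\sim(\lambda n/W)^{\rho}$ and $U_n(\one)\sim\lambda n$.
\end{proof}

\end{document}
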